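\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A short proof that the sum-distinguishing number\\ is almost quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s(n,m)$ be the least $N$ such that the vertices of every hypergraph with $n$ vertices and $m$ hyperedges can be labeled from $\{1,\ldots,N\}$ so that no two hyperedges have the same sum. Axenovich, Caro, and Yuster proved that $s(n,m)$ is both $m^{2-o(1)}$ and $o(m^2)$ when $n\le m\le n^{O(1)}$. We give a short, self-contained proof of their theorem. It yields the stronger bounds
$$
\frac{m^2}{(8\log m)^3}\le s(n,m)\le \frac{m^2\log\log m}{\log m}
$$
whenever $512\le m\le 2^{n/2}$. The upper bound, which was the difficult half, is obtained without probability, by counting the hyperplanes in a minimal cover of a grid.
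\end{abstract}

\section{Introduction}

Let $H=(V,E)$ be a hypergraph, so $E$ is a set of nonempty subsets of $V$. A labeling $f$ of $V$ by positive integers is {\em distinguishing} if the sums $\sum_{v\in e}f(v)$, $e\in E$, are pairwise different. Write $[N]=\{1,\ldots,N\}$, denote by $s(H)$ the least $N$ for which some $f:V\to[N]$ is distinguishing, and put
$$
s(n,m)=\max\{s(H)\,:\,|V(H)|=n,\ |E(H)|=m\}\;.
$$
A random labeling shows that $s(n,m)\le m^2$. Axenovich, Caro, and Yuster \cite{ACY} proved that for sparse hypergraphs this bound has the right exponent but the wrong order of magnitude.

\begin{theorem}[\cite{ACY}]\label{t:acy}
Given $C>0$ and $\epsilon>0$, there is $n_0$ such that
$m^{2-\epsilon}\le s(n,m)\le m^2/C$
whenever $n>n_0$ and $n\le m\le n^{1/\epsilon}$.
\end{theorem}

The only earlier proof that we know of is the original one. For the upper bound, it labels the vertices randomly in two rounds and treats five types of pairs of hyperedges, using the Lov\'asz Local Lemma, the Central Limit Theorem, and Chernoff's inequality. We give a proof that needs none of these and establishes more. All logarithms are to base $2$.

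\begin{theorem}\label{t:main}
If $512\le m\le 2^{n/2}$, then
$$
\frac{m^2}{(8\log m)^3}\le s(n,m)\le \frac{m^2\log\log m}{\log m}\;.
$$
\end{theorem}

Theorem \ref{t:acy} follows at once. Indeed, if $n$ is large in terms of $C$ and $\epsilon$, then every $m$ with $n\le m\le n^{1/\epsilon}$ satisfies $512\le m\le 2^{n/2}$, $(8\log m)^3\le m^{\epsilon}$, and $\log m/\log\log m\ge C$.

For the upper bound, we regard labelings as points of the grid $[N]^n$. If none of them is distinguishing, the grid is covered by at most $\binom m2$ hyperplanes with coefficients in $\{-1,0,1\}$. When $N$ is about $m^2/C$, we show that a minimal subcover involves only $O(C^2)$ variables. It then has a bounded number of hyperplanes, whereas at least $N$ are needed.

This argument borrows from earlier work on covering the hypercube. Linial and Radhakrishnan \cite{LR} proved that in a minimal cover of $\{0,1\}^n$ by $M$ hyperplanes, each equation involves at most $2M$ variables, and they used this to bound the total number of variables. Our Lemma \ref{l:cover} is a version of their result for grids. We derive it from a theorem of Alon and F\"uredi \cite{AF}, whose short proof is included. The idea of applying that theorem to a subcube chosen by the signs of the coefficients appears in Sauermann and Xu \cite{SX}. Ahadi and Alipour \cite{AA} recently applied the bound of \cite{LR} to another distinguishing problem, multiset colorings of graphs.

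For the lower bound, we take a random hypergraph and a union bound over its labelings. This method was used for graphs by Bollob\'as and Pikhurko \cite{BP} and for uniform hypergraphs in \cite{ACY}. We shorten it by sampling from all nonempty subsets of a set of logarithmic size, and by pairing up subsets of equal sum.

Section 2 contains three lemmas, from which Theorem \ref{t:main} is deduced in Section 3. Section 4 records two consequences and two questions.

\section{Lemmas}

The first lemma supplies the hypergraphs for the lower bound.

\begin{lemma}\label{l:random}
For every integer $k\ge 8$ there is a hypergraph $H$ with $k$ vertices, at most $4k2^{k/2}$ hyperedges, and $s(H)\ge 2^{k-1}/k$.
\end{lemma}

\begin{proof}
Let $N$ be the largest integer with $kN<2^{k-1}$, and let $p=2k2^{-k/2}\le 1$. Form $H$ by taking each nonempty subset of $[k]$ as a hyperedge independently with probability $p$.

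Fix $f:[k]\to[N]$. Sort the $2^k-1$ nonempty subsets by their sums into at most $kN\le 2^{k-1}-1$ classes. Split each class into pairs, with at most one set left over. This gives at least $2^{k-2}$ pairs, and no set belongs to two of them. If $f$ is distinguishing, then $H$ does not contain both sets of any pair, so
$$
\Pr[f\mbox{ is distinguishing}]\le (1-p^2)^{2^{k-2}}\le e^{-p^22^{k-2}}=e^{-k^2}\;.
$$
There are $N^k\le 2^{k^2}$ choices of $f$, hence $\Pr[s(H)\le N]\le (2/e)^{k^2}<1/2$. By Markov's inequality, $H$ has more than $2p2^k=4k2^{k/2}$ hyperedges with probability at most $1/2$. So some $H$ avoids both events, and it satisfies $s(H)\ge N+1\ge 2^{k-1}/k$.
\end{proof}

The other two lemmas serve the upper bound. A {\em box} is a product $B=I_1\times\cdots\times I_n$ of nonempty finite intervals of integers. Its {\em side lengths} are the numbers $|I_i|-1$, and $r(B)$ denotes their sum. A {\em corner} of $B$ is a point whose $i$th coordinate is an endpoint of $I_i$ for every $i$.

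\begin{lemma}[Alon and F\"uredi \cite{AF}]\label{l:box}
If a real polynomial $Q$ is nonzero at one corner of a box $B$ and vanishes at all other points of $B$, then $\deg Q\ge r(B)$.
\end{lemma}

\begin{proof}
After translating and reflecting coordinates, we may assume that $B=\prod_i\{0,\ldots,r_i\}$ and that the corner is the origin. We use induction on $r(B)$, the case $r(B)=0$ being trivial. Suppose that $r_i>0$, let $z$ be the $i$th unit vector, and let $B'$ be the box with $r_i$ replaced by $r_i-1$. The polynomial $Q(x)-Q(x+z)$ agrees with $Q$ on $B'$, so by induction its degree is at least $r(B)-1$. Its degree is also at most $\deg Q-1$, since the terms of highest degree cancel.
\end{proof}

By a {\em form} we mean a function $L(x)=c_1x_1+\cdots+c_nx_n$ with real coefficients that are not all zero. It {\em involves} $x_i$ if $c_i\ne0$. A set of forms is a {\em cover} of $[N]^n$ if at every point of $[N]^n$ at least one of them vanishes. A cover is {\em minimal} if no proper subset of it is a cover.

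\begin{lemma}\label{l:cover}
Let $N\ge2$ and let $\mathcal L$ be a minimal cover of $[N]^n$ consisting of $M$ forms.
\begin{enumerate}[(a)]
\item Each form of $\mathcal L$ involves at most $2M/(N-1)$ variables.
\item A variable involved in some form of $\mathcal L$ is involved in at least $N$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $L(x)=\sum_{i\in S}c_ix_i$ belong to $\mathcal L$, where $c_i\ne0$ for $i\in S$. Let $Q$ be the product of the other $M-1$ forms, so $Q$ vanishes at every point of $[N]^n$ where $L$ does not. By minimality, there is $a\in[N]^n$ with $Q(a)\ne0$, and thus $L(a)=0$. Consider the two boxes
\begin{align*}
B^+&=\{x\in[N]^n\,:\,c_i(x_i-a_i)\ge0\mbox{ for }i\in S,\ \ x_i=a_i\mbox{ for }i\notin S\}\;,\\
B^-&=\{x\in[N]^n\,:\,c_i(x_i-a_i)\le0\mbox{ for }i\in S,\ \ x_i=a_i\mbox{ for }i\notin S\}\;.
\end{align*}
Both have $a$ as a corner. Since $L(x)=\sum_{i\in S}c_i(x_i-a_i)$, the only zero of $L$ in either box is $a$. Hence $Q$ vanishes at all their other points, and Lemma \ref{l:box} applies to both. In each direction $i\in S$, one box has side length $N-a_i$ and the other has side length $a_i-1$. Therefore
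$$
|S|(N-1)=r(B^+)+r(B^-)\le 2\deg Q<2M\;.
$$

(b) Let $x_i$ be such a variable. The forms that do not involve $x_i$ make up a proper subset of $\mathcal L$, so there is $a\in[N]^n$ at which none of them vanishes. They remain nonzero at all $N$ points of $[N]^n$ that agree with $a$ outside the $i$th coordinate. A form involving $x_i$ vanishes at no more than one of these points, so there are at least $N$ such forms.
\end{proof}

\section{Proof of the main result}

Throughout this section, $512\le m\le 2^{n/2}$.

\subsection{Proof of the lower bound of Theorem \ref{t:main}}

Let $k$ be the largest integer with $4k2^{k/2}\le m$. Then $k\ge8$ and $k+1\le 2\log m\le n$, and the maximality of $k$ gives $m^2<64(k+1)^22^{k-1}$. Take the hypergraph of Lemma \ref{l:random} and enlarge it to one with exactly $n$ vertices and $m$ hyperedges. A distinguishing labeling of the larger hypergraph restricts to one of the smaller, so
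$$
s(n,m)\ge\frac{2^{k-1}}{k}\ge\frac{m^2}{64(k+1)^3}\ge\frac{m^2}{(8\log m)^3}\;.
$$
\qed

\subsection{Proof of the upper bound of Theorem \ref{t:main}}

Put $t=\log m/\log\log m$ and $N=\lfloor m^2/t\rfloor$. As $m\ge512$, we have $2<t\le\frac12\log m$. Suppose for a contradiction that $s(H)>N$ for some hypergraph $H$ on $[n]$ with $m$ hyperedges. Then the forms
$$
\sum_{i\in e}x_i-\sum_{i\in e'}x_i\;,
$$
one for each unordered pair of distinct hyperedges $e,e'$, are a cover of $[N]^n$. Choose a minimal cover $\mathcal L$ among its subsets and let $M=|\mathcal L|$. We have
$$
2M\le m^2-m\le m^2-2t\le t(N-1)\;,
$$
so by Lemma \ref{l:cover}(a) each form of $\mathcal L$ involves at most $t$ variables.

Let $u\ge 1$ be the total number of variables involved in $\mathcal L$. By Lemma \ref{l:cover}(b), each is involved in at least $N$ forms. Thus $N\le M$, and double counting gives $uN\le tM\le t^2N/2$, that is, $2u\le t^2$.

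All coefficients lie in $\{-1,0,1\}$. So every form of $\mathcal L$ is a sum of $\lfloor t\rfloor$ terms, each equal to $0$ or to $\pm x_i$ for one of these $u$ variables. Counting such sums, we obtain
\begin{equation}\label{e:count}
N\le M\le(2u+1)^{t}\le(t^2+1)^t\;.
\end{equation}
However, $t^2+1\le\frac12(\log m)^2$ and $2^t>2t$, so
$$
(t^2+1)^t\le\frac{(\log m)^{2t}}{2^t}=\frac{m^2}{2^t}<\frac{m^2}{2t}\le N\;,
$$
which contradicts \eqref{e:count}.
\qed

\section{Concluding remarks and open problems}

The authors of \cite{ACY} ask how $s(n,m)$ behaves for superpolynomial $m$. Theorem \ref{t:main} answers this up to a factor $O(\log^3m)$, even when $2^{n/2}<m\le 2^n-1$. In that range, for $n\ge18$,
$$
\frac{2^{n-2}}{(4n)^3}\le s(n,\lfloor2^{n/2}\rfloor)\le s(n,m)\le2^{n-1}\;,
$$
where the last bound comes from labeling with powers of $2$. So $s(n,m)$ is always within a factor $O(\log^3m)$ of $\min\{m^2,2^n\}$.

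The improvement also carries over to $s^*(n)$, the maximum of $s(H)$ when $H$ is the hypergraph of closed neighborhoods of an $n$-vertex graph. This function is nondecreasing, and $s^*(n)\le s(n,n)\le s^*(2n)$ by \cite[Lemma 1]{ACY}. Hence $s^*(n)$ is $\Omega(n^2/\log^3n)$ and $O(n^2\log\log n/\log n)$.

Two questions remain. First, is there a constant $\alpha$ such that $s(n,m)=m^2/(\log m)^{\alpha+o(1)}$ for $n\le m\le n^{O(1)}$? By Theorem \ref{t:main}, it would satisfy $1\le\alpha\le3$. Second, the proof in \cite{ACY} comes with a randomized algorithm, while ours shows only existence. Can a labeling that meets the upper bound of Theorem \ref{t:main} be found in polynomial time?

\end{document}
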